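# BAYESIAN AGREEMENT: FEW OUTCOMES AND LONG CONVERSATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Bayesians with a common prior talk until their posteriors over $k$ outcomes are within $\varepsilon$ in total variation. Known protocols use order $1/\varepsilon^2$ messages, while for fixed $k$ the published lower bounds on arbitrary protocols are logarithmic in $1/\varepsilon$. We prove a nearly linear lower bound. For each fixed $k\ge3$, some priors require $\Omega(\varepsilon^{-1+8/(k+6)})$ bits. With $O(\log(1/\varepsilon))$ outcomes, some require $\Omega(1/\varepsilon)$ bits. Both bounds allow unlimited interaction and randomization, and they hold for every constant probability of success. The proof constructs a prior under which whoever speaks last unsettles the other's posterior.

## 1 Introduction

Bayesians who share a prior cannot agree to disagree (Aumann, 1976), and on a finite state space they reach agreement by repeatedly announcing their beliefs (Geanakoplos and Polemarchakis, 1982). How much must they say? Aaronson (2005) showed that $O(1/(\delta\varepsilon^2))$ bits bring two expectations of a $[0,1]$-valued variable within $\varepsilon$ with probability $1-\delta$, however much the agents know. His lower bound for arbitrary protocols was $\Omega(\log(1/\varepsilon))$, and he left the exponential gap open. The same gap appears when the agents must agree on a distribution over a fixed finite set of outcomes.

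Lower bounds are difficult here because agreement does not require accuracy. The agents need not compute anything in particular, and they may hide information in order to keep their beliefs close.

Theorem 1 shows that agreement on a distribution can nevertheless cost almost $1/\varepsilon$ bits. With $2d+1$ outcomes, there is a prior that requires $\Omega(\varepsilon^{-d/(d+4)})$ bits, even if the agents are content to agree one time in a hundred. The exponent tends to one as $d$ grows. Since the constant does not depend on $d$, logarithmically many outcomes give the bound $\Omega(1/\varepsilon)$. In particular, the dependence on $1/\varepsilon$ is polynomial for every fixed number of outcomes above two. We do not settle the case of two outcomes, which corresponds to Aaronson's original formulation with a single expectation.

In the hard prior, Bob privately holds a random table of possible types of Alice, with weights spread over many scales. A message from Alice selects part of this table. However rare the message is, a few of the selected entries have a noticeable share of the selected weight. So whenever Alice says something informative, Bob's posterior receives a fresh private shock. He must report the shock for them to agree. But Alice also holds a table of Bob's types, so his report gives her a shock in turn.

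This description is circular, since each type would contain a table of the other's types. We break the circle by giving each type a rank and letting its table contain only types of lower rank. The ranks are distributed so that no short conversation reveals whose rank is higher. The last speaker therefore has the lower rank about half the time, and in that case agreement is unlikely (Proposition 1).

*— Related literature.* Aaronson (2005) gives examples in which the standard protocol of announcing expectations needs almost $1/\varepsilon^2$ bits, and shows that another protocol does better on such examples. Collina et al. (2025) extend his upper bound to vectors of expectations. Frongillo et al. (2023) and Kong and Schoenebeck (2023) study other measures of disagreement, and conditions under which agreement implies accuracy. Nayebi (2025) proves a lower bound for arbitrary protocols that is linear in the number of tasks and logarithmic in $1/\varepsilon$. We know of no published superlogarithmic bound for arbitrary protocols with a fixed number of outcomes.

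The device that hides the ranks comes from communication complexity. Braverman and Weinstein (2012) and Viola (2015) gave hard distributions for the greater-than function. Ours is the Hilbert-matrix distribution of Srinivasan and Yehudayoff (2023), up to indexing. The first case in the proof of Proposition 1 adapts the counting argument behind Aaronson's logarithmic bound. The second case uses the standard method of bounding a high moment through independent copies.

*— Outline.* Section 2 sets up the model and Section 3 states the lower bound. Section 4 constructs the prior, and Section 5 analyzes the end of a conversation. Section 6 gives applications and Section 7 concludes. Appendix A collects standard facts, and Appendix B contains the proofs.

## 2 Framework

There is a finite set $\Omega$ of $k$ outcomes. Alice observes a type $x\in X$ and Bob observes a type $y\in Y$, where $X$ and $Y$ are finite. Their common prior is a distribution $P$ on $X\times Y\times\Omega$. For a distribution $m$ and a function $g$, we write $m(g):=\sum_z m(z)g(z)$.

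A *protocol* is a rooted binary tree. Each internal node belongs to one agent, who sends a bit with a probability that depends on the node and on that agent's type. This covers private randomization. The leaf reached is the *transcript* $R$, and $|R|$ is its depth. We write $v\preceq u$ if $v$ lies on the path from the root to $u$.

Let $a_u(x)$ be the product of the probabilities of Alice's bits on the path to $u$, and define $b_u(y)$ likewise for Bob. The conversation reaches $u$ with probability $a_u(x)b_u(y)$. In a finite tree,

$$\sum_{R\succeq u}a_R(x)b_R(y)=a_u(x)b_u(y).\tag{1}$$

The final posteriors are

$$A:=P(\omega=\cdot\mid x,R),\qquad B:=P(\omega=\cdot\mid y,R).$$

We also allow public randomness. It selects a protocol independently of $(x,y,\omega)$, and both agents condition on it.

**Definition 1 (Agreement).** A protocol reaches *$(\varepsilon,\delta)$-agreement* if, with probability at least $1-\delta$, it ends with $\mathrm{TV}(A,B):=\frac12\|A-B\|_1\le\varepsilon$.

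## 3 The Cost of Agreement

**Theorem 1 (Lower bound).** *For every $\gamma\in(0,1)$ there are $c,\varepsilon_0\in(0,1)$ with the following property. For every integer $d\ge1$ and every $\varepsilon\in(0,\varepsilon_0]$, there is a prior with $2d+1$ outcomes under which every protocol satisfies*

$$P\Big(|R|\le(c/\varepsilon)^{d/(d+4)}\ \text{ and }\ \mathrm{TV}(A,B)\le\varepsilon\Big)\le\gamma.$$

*One may take $c=2^{-25}(\gamma/50)^6$.*

The protocol may be tailored to the prior, and the agents have unlimited computational power. Because the theorem bounds the probability of early agreement, it also bounds expected communication.

**Corollary 1.** *Fix $\delta\in(0,1)$ and let $\varepsilon\downarrow0$.*

1. *For each fixed $k\ge3$, there are priors with $k$ outcomes under which $(\varepsilon,\delta)$-agreement takes $\Omega(\varepsilon^{-1+8/(k+6)})$ bits in expectation.*
2. *There are priors with $2\lceil\log_2(1/\varepsilon)\rceil+1$ outcomes under which it takes $\Omega(1/\varepsilon)$ bits in expectation.*

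## 4 The Hard Prior

Fix $\gamma$, $d$ and $\varepsilon$, and set

$$\eta:=\gamma/50,\qquad c:=2^{-25}\eta^6,\qquad C:=\big\lfloor(c/\varepsilon)^{d/(d+4)}\big\rfloor.$$

If $\varepsilon\le c$, then $C\ge\lfloor(c/\varepsilon)^{1/5}\rfloor$. We can therefore choose $\varepsilon_0\le c$, depending only on $\gamma$, so that

$$2^C\ge1/(\eta\varepsilon)\qquad\text{whenever }\varepsilon\le\varepsilon_0.\tag{2}$$

We also set

$$J:=2C,\quad M:=\lceil1/\varepsilon\rceil,\quad\sigma:=\eta2^{-C},\quad s:=8\varepsilon/\eta^2,\quad p:=(3000\,\varepsilon C/\eta^3)^d.$$

The number of ranks, $N\ge3$, is chosen last, in the proof of Theorem 1.

### 4.1 Ranks and tables

Write $[N]:=\{1,\dots,N\}$. Define a distribution on pairs of distinct ranks in $[N]$ by

$$W(r,r'):=\frac1{Z\,|r-r'|},\qquad Z:=\sum_{r\ne r'}\frac1{|r-r'|},$$

and put $W(r,r):=0$. Let $w(r):=\sum_{r'<r}W(r',r)$, so that $\sum_r w(r)=1/2$.

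We define a distribution $\nu_r$ on types of rank $r$ by induction. There is one type of rank 1, and we put $m_1:=\nu_1$. For $r\ge2$, let

$$m_r:=\frac1{w(r)}\sum_{r'<r}W(r',r)\,\nu_{r'}.$$

**Definition 2 (Types).** A type of rank $r\ge2$ consists of $r$ and a *table* of entries $(z_{h,j,i},\theta_{h,j,i})$. The entries are indexed by a color $h\in[d]$, a level $j\in[J]$ and a slot $i\in[2^j]$. Under $\nu_r$, each $z_{h,j,i}$ has law $m_r$, each multiplier $\theta_{h,j,i}$ is uniform on $\{1/M,3/M,\dots,(2M-1)/M\}$, and all these variables are independent.

Both agents use the resulting finite set of types. We write $r_x$ for the rank of $x$. For a type $y$ and a function $g$ on types, let

$$H_h(y;g):=\frac1J\sum_{j=1}^J2^{-j}\sum_{i=1}^{2^j}\theta_{h,j,i}\,g(z_{h,j,i}),$$

where the entries are those of $y$. Put $H_h(y;g):=0$ if $r_y=1$, and let $H(y;g):=(H_h(y;g))_{h\in[d]}$. The multipliers have mean one, so $H_h(y;g)$ has mean $m_r(g)$ under $\nu_r$ for $r\ge2$.

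**Definition 3 (Prior).** The outcomes are $\Omega:=\{-d,\dots,d\}$. Let

$$Q(x,y):=W(r_x,r_y)\,\nu_{r_x}(x)\,\nu_{r_y}(y).$$

For $h\in[d]$, set

$$\begin{aligned}
P(x,y,0)&:=(1-\eta)\,Q(x,y),\\
P(x,y,h)&:=\tfrac\eta d\,w(r_y)\,\nu_{r_y}(y)\,H_h(y;\mathbf 1_{\{x\}}),\\
P(x,y,-h)&:=\tfrac\eta d\,w(r_x)\,\nu_{r_x}(x)\,H_h(x;\mathbf 1_{\{y\}}).
\end{aligned}$$

Each nonzero outcome has probability $\eta/(2d)$, so $P$ is a probability distribution. Under outcome $0$, the types are independent given the ranks. Under outcome $h>0$, Alice's type is an entry of color $h$ in Bob's table. Under outcome $-h$, the roles are reversed.

### 4.2 Three properties of the prior

In this subsection and in Section 5, fix a protocol of depth at most $C$ without public randomness. A *run* is a triple $(x,y,R)$. We also write $Q$ for the law of the run when $(x,y)\sim Q$, and we consider only runs of positive $Q$-probability. The posteriors $A$ and $B$ are always computed from $P$.

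The first property is that a bounded amount of information says almost nothing about whose rank is higher.

**Lemma 1 (Hidden order).** *Suppose each pair $(x,R)$ receives one of at most $\Gamma$ labels, and so does each pair $(y,R)$. If an event $E$ is determined by $R$ and the two labels, then*

$$\big|Q(E,\ r_x<r_y)-Q(E,\ r_x>r_y)\big|\le\frac{2^{C+1}\Gamma^2}{\ln N-1}.$$

For a node $u$, define the likelihood ratios

$$\rho_u:=\frac{a_u}{m_{r_y}(a_u)},\qquad\rho'_u:=\frac{b_u}{m_{r_x}(b_u)},$$

whenever the denominators are positive. The function $\rho_u$ depends on $y$ only through its rank. Let $\kappa(R,r):=Q(r_x<r_y\mid R,\ r_y=r)$.

**Lemma 2 (Agreement constrains the table).** *There are vectors $v(x,R,r)\in\mathbb R^d$ with the following property. Suppose a run has $r_x<r_y=r$, $\kappa(R,r)\ge\eta$, $A_0\ge1/2$, $B_0\ge1/2$ and $\|A-B\|_1\le4\varepsilon$. Then*

$$\|H(y;\rho_R)-v(x,R,r)\|_1\le ds.$$

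Lemma 2 is the reason the two tables have separate outcomes. Alice can influence Bob's beliefs about the negative outcomes by talking about her own table. That influence cancels from his odds of a positive outcome against outcome $0$.

The third property is that a random table is unlikely to satisfy many such constraints, provided that they concern different types.

**Definition 4 (Separation).** Fix $r\ge2$. Functions $g_1,\dots,g_n$ from types to $[0,1/\sigma]$ are *separated* if

$$m_r\Big(g_i\,\mathbf 1\Big\{g_i\ge2\sum_{l\ne i}g_l\Big\}\Big)\ge\eta/2\qquad\text{for every }i\in[n].$$

**Lemma 3 (Anticoncentration).** *If $g_1,\dots,g_n$ are separated, then for all $v_1,\dots,v_n\in\mathbb R^d$,*

$$\nu_r\big(y:\ \|H(y;g_i)-v_i\|_1\le ds\ \text{ for all }i\in[n]\big)\le p^n.$$

The bound does not depend on how rare the supports of the $g_i$ are, because the table has entries at every relevant scale.

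## 5 The Last Speaker

The agent who sends the final bit need not be the last to say anything informative. We therefore identify the last speaker through likelihood ratios. Let $K$ be the power of two with

$$64C^2/\eta\le K<128C^2/\eta.$$

Let $\ell(t):=\lfloor\log_2(1/t)\rfloor$ for $t\in(0,1]$. For $u\preceq R$, define the *scores*

$$L_u:=\ell(m_{r_y}(a_u))-\ell(a_u(x)),\qquad L'_u:=\ell(m_{r_x}(b_u))-\ell(b_u(y)).$$

These are integers within distance one of $\log_2\rho_u(x)$ and $\log_2\rho'_u(y)$, respectively. Call a run *regular* if

$$a_R(x),\quad b_R(y),\quad m_{r_y}(a_R),\quad m_{r_x}(b_R)$$

are all at least $\sigma$. In a regular run, all scores are defined.

**Definition 5 (Last speaker).** Alice's *critical node* is the last $u\preceq R$ such that $L_R-L_v\ge\log_2(4K)$ for all $v\preceq u$, if such a node exists. Bob's is defined in the same way from $L'$. In a regular run, *Alice speaks last* if Bob has no critical node, or if both have one and hers comes later. The definition for Bob is symmetric.

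Alice's critical node makes sense whenever $a_R(x)$ and $m_{r_y}(a_R)$ are positive. It depends only on $(x,R,r_y)$.

**Observation 1.**

1. *If $u$ is Alice's critical node or precedes it, then $\rho_R(x)\ge K\rho_u(x)$.*
2. *In a regular run, if Bob has no critical node, then $\rho'_R(y)\le8K$. If $u\preceq R$ comes strictly after his critical node, then $\rho'_R(y)\le8K\rho'_v(y)$ for some $v\preceq u$.*
3. *In a regular run, at least one agent speaks last.*

The next result is the main step.

**Proposition 1 (The lower rank cannot speak last).**

$$Q\big(\text{the run is regular, Alice speaks last, }r_x<r_y,\ \|A-B\|_1\le4\varepsilon\big)\le10\eta.$$

*The same bound holds with the agents exchanged.*

After her critical node, Alice narrows her type substantially, so the conversation has many possible endings with separated likelihood ratios. Bob says too little after that node to adapt to the ending. His table must therefore already satisfy the constraint of Lemma 2 for many endings at once. By Lemma 3, such tables are too rare for a $C$-bit conversation to single them out.

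Theorem 1 follows because, by Lemma 1, the identity of the last speaker is almost independent of the order of the ranks.

## 6 Applications

### 6.1 Forecasts of a real variable

The lower bound applies to a single real quantity as soon as the agents care about more than its mean.

**Corollary 2.** *Fix $\delta\in(0,1)$ and require success with probability at least $1-\delta$. For suitable priors, the expected communication satisfies the following bounds as $\varepsilon\downarrow0$.*

1. *Agreeing within $\varepsilon$ on both the mean and the variance of a variable with values in $\{-1,0,1\}$ takes $\Omega(\varepsilon^{-1/5})$ bits.*
2. *Agreeing within Wasserstein-1 distance $\varepsilon$ on the law of a $[0,1]$-valued variable takes $\Omega\big(1/(\varepsilon\log(1/\varepsilon))\big)$ bits.*

### 6.2 Mediation

Suppose that a mediator learns both types in private and makes one public announcement.

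**Observation 2.** *For every prior with $k$ outcomes, an announcement of $k\lceil\log_2(1+k/\varepsilon)\rceil$ bits guarantees $\mathrm{TV}(A,B)\le\varepsilon$.*

For fixed $k\ge3$, the public record of a direct conversation may therefore have to be exponentially longer than a mediator's announcement. A consensus always has a short description, and the cost in Theorem 1 is the cost of reaching it by talking.

## 7 Conclusion

Agreement on a distribution over a fixed number of outcomes can require almost $1/\varepsilon$ bits, at any constant probability of success. Two questions are left open here. Our construction needs a neutral outcome and a separate outcome for each table, so it gives no bound for one binary event. We also do not claim that the exponent $d/(d+4)$ is optimal, and the gap to the quadratic upper bounds cited in Section 1 remains.

## A Appendix: Standard Facts

**Hilbert's inequality** (see Hardy et al., 1952). For real vectors $g,g'\in\mathbb R^N$,

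$$\Big|\sum_{r\ne r'}\frac{g(r)g'(r')}{r-r'}\Big|\le\pi\|g\|_2\|g'\|_2.$$

**Ville's inequality** (Ville, 1939). If $(S_j)$ is a nonnegative supermartingale and $\Lambda>0$, then for each $i$ the probability that $S_j>\Lambda S_i$ for some $j\ge i$ is at most $1/\Lambda$.

We also record a consequence of the choice of parameters. Since $C^{d+4}\le(c/\varepsilon)^d$,

$$C^4p\le(3000\,c/\eta^3)^d\le2^{-13}\eta^3.\tag{3}$$

## B Appendix: Proofs

### B.1 Proofs from Section 4

**Proof of Lemma 1.** The event $E$ is a disjoint union of at most $2^C\Gamma^2$ events, each of which fixes the transcript $R$ and both labels. Consider one of them. Let $X_0$ and $Y_0$ be the sets of types with the prescribed labels, and put $g(r):=\nu_r(a_R\mathbf 1_{X_0})$ and $g'(r):=\nu_r(b_R\mathbf 1_{Y_0})$. This event contributes

$$\frac1Z\sum_{r\ne r'}\frac{g(r)g'(r')}{r'-r}$$

to the difference. Both $g$ and $g'$ take values in $[0,1]$, so Hilbert's inequality bounds the absolute value by $\pi N/Z$. Finally,

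$$Z=2\sum_{t=1}^{N-1}\frac{N-t}t\ge2N(\ln N-1).\qquad\blacksquare$$

**Proof of Lemma 2.** Multiply the formulas in Definition 3 by $a_R(x)b_R(y)$ and sum over $x$. For $h\in[d]$, this gives

$$\begin{aligned}
P(y,R,h)&=\tfrac\eta d\,\nu_r(y)\,b_R(y)\,w(r)\,H_h(y;a_R),\\
P(y,R,0)&=(1-\eta)\,\nu_r(y)\,b_R(y)\sum_{r'}W(r',r)\,\nu_{r'}(a_R).
\end{aligned}$$

Moreover,

$$\kappa:=\kappa(R,r)=\frac{w(r)\,m_r(a_R)}{\sum_{r'}W(r',r)\,\nu_{r'}(a_R)}.$$

Since $H_h(y;\cdot)$ is linear, it follows that

$$H_h(y;\rho_R)=\frac{d(1-\eta)}{\eta\kappa}\cdot\frac{B_h}{B_0}.$$

Define $v_h(x,R,r)$ by the right-hand side with $A$ in place of $B$, and set it to zero when this is undefined. It depends only on $(x,R,r)$.

We have $A_0,B_0\ge1/2$ and hence $\sum_{h=1}^dA_h\le1/2$. Therefore

$$\sum_{h=1}^d\Big|\frac{B_h}{B_0}-\frac{A_h}{A_0}\Big|\le\frac{\sum_{h=1}^d|B_h-A_h|}{B_0}+\frac{|A_0-B_0|}{A_0B_0}\sum_{h=1}^dA_h\le2\|A-B\|_1\le8\varepsilon.$$

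Multiplying by $d(1-\eta)/(\eta\kappa)\le d/\eta^2$ gives the claim. $\blacksquare$

**Proof of Lemma 3.** For each color $h$, let $F_h:=\sum_{i=1}^n|H_h(y;g_i)-v_{i,h}|$. These variables are independent, and the event in the lemma implies $\sum_hF_h\le dns$. We will show that

$$\mathbb E\,e^{-F_h/s}\le(65\,sJ/\eta)^n.\tag{4}$$

Markov's inequality then bounds the probability by $(65e\,sJ/\eta)^{dn}$. This is at most $p^n$, because $65e\,sJ/\eta=1040e\,\varepsilon C/\eta^3$. Fix a color and drop it from the notation.

*Step 1: each function has a heavy entry.* Let

$$G_i:=\Big\{g_i\ge2\sum_{l\ne i}g_l\Big\}\cap\{g_i\ge\eta/4\}.$$

These sets are disjoint, and separation gives $m_r(g_i\mathbf 1_{G_i})\ge\eta/4$. Let $U_i$ be the largest value of $2^{-j}g_i(z)$ over the entries whose type $z$ lies in $G_i$, where $j$ is the level of the entry. Put $U_i:=0$ if there is no such entry.

Take $\tau\in[\varepsilon,\eta/8]$. For $z\in G_i$, (2) gives

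$$2\le g_i(z)/\tau\le1/(\sigma\varepsilon)\le2^J.$$

Thus $j(z):=\lfloor\log_2(g_i(z)/\tau)\rfloor$ belongs to $[J]$. The expected number of entries with $z\in G_i$ and $2^{-j}g_i(z)\ge\tau$ is therefore at least

$$\sum_{z\in G_i}m_r(z)\,2^{j(z)}\ge\frac{m_r(g_i\mathbf 1_{G_i})}{2\tau}\ge\frac\eta{8\tau}.$$

The entries are independent and the sets $G_i$ are disjoint. So for every $I\subseteq[n]$ and all $\tau_i\in[\varepsilon,\eta/8]$,

$$\Pr(U_i<\tau_i\text{ for all }i\in I)\le\prod_{i\in I}e^{-\eta/(8\tau_i)}.\tag{5}$$

*Step 2: the multipliers of the heavy entries.* Condition on the types in all entries. For each $i$ with $U_i>0$, choose an entry attaining $U_i$, and denote its type, level and multiplier by $z_i$, $j_i$ and $\theta_i$. The chosen entries are distinct. Condition also on all other multipliers, so that $F$ is a function of $\theta=(\theta_i)$.

The coefficient of $\theta_i$ in $H(y;g_l)$ is $\alpha_{li}:=2^{-j_i}g_l(z_i)/J$. Since $z_i\in G_i$,

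$$\alpha_{ii}-\sum_{l\ne i}\alpha_{li}\ge\frac{\alpha_{ii}}2=\frac{U_i}{2J}.$$

Let $\theta^*$ minimize $F$ over the grid of possible multipliers. The triangle inequality gives

$$2F(\theta)\ge F(\theta)+F(\theta^*)\ge\sum_l\Big|\sum_i\alpha_{li}(\theta_i-\theta_i^*)\Big|\ge\sum_i\frac{U_i}{2J}|\theta_i-\theta_i^*|.$$

For every $\lambda>0$,

$$\mathbb E\,e^{-\lambda|\theta_i-\theta_i^*|}\le\frac1M\Big(1+2\sum_{t\ge1}e^{-2\lambda t/M}\Big)\le\frac1M+\frac1\lambda.$$

Define $\varphi(U):=\min\{1,\ 1/M+4sJ/U\}$, with $\varphi(0):=1$. Taking $\lambda=U_i/(4sJ)$ and removing the conditioning, we obtain

$$\mathbb E\,e^{-F/s}\le\mathbb E\prod_{i=1}^n\varphi(U_i)=\int_{[0,1]^n}\Pr\big(\varphi(U_i)>t_i\text{ for all }i\big)\,dt.$$

*Step 3: integration.* Let $t_0:=1/M+32sJ/\eta$. If $t_0<t_i\le1$, then $\varphi(U_i)>t_i$ implies

$$U_i<\tau_i:=\frac{4sJ}{t_i-1/M},$$

and $\tau_i\in[\varepsilon,\eta/8]$. Apply (5) with $I=\{i:t_i>t_0\}$. The integral is at most

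$$\Big(t_0+\int_0^\infty e^{-\eta t/(32sJ)}\,dt\Big)^n=\Big(\frac1M+\frac{64sJ}\eta\Big)^n.$$

Since $1/M\le\varepsilon\le sJ/\eta$, this proves (4). $\blacksquare$

### B.2 Proofs from Section 5

**Proof of Observation 1.** For part 1,

$$\log_2\big(\rho_R(x)/\rho_u(x)\big)\ge L_R-L_u-2\ge\log_2K.$$

For part 2, let $v$ be the root if Bob has no critical node. Otherwise, let $v$ be the successor of his critical node on the path. This successor exists because the leaf is never critical. In both cases $L'_R-L'_v\le\log_2(4K)-1$, so $\rho'_R(y)\le8K\rho'_v(y)$. At the root, $\rho'_v(y)=1$.

For part 3, Alice's score changes between her critical node and its successor, so that node belongs to her. Likewise, Bob's critical node belongs to him. The two nodes therefore differ when both exist. If one does not exist, the other agent speaks last by definition. $\blacksquare$

The proof of Proposition 1 needs one more lemma. Set

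$$q:=\eta/C,\qquad\Lambda:=C/\eta,\qquad n:=2C,$$

so that $K\ge32n/q$. Fix Bob's rank $r\ge2$, and write $m:=m_r$, $\nu:=\nu_r$ and $\rho_u:=a_u/m(a_u)$. When $m(a_R)>0$, let

$$\mathcal Y(x,R):=\{y:\ r_y=r,\ \|H(y;\rho_R)-v(x,R,r)\|_1\le ds\}.$$

Fix an internal node $u$ with $m(a_u)>0$. For $y$ of rank $r$ with $b_u(y)>0$, define two measures on pairs $(x,R)$ with $R\succeq u$:

$$\mu_y(x,R):=m(x)\,\frac{a_R(x)}{m(a_u)}\,\frac{b_R(y)}{b_u(y)},\qquad
\mu(x,R):=m(x)\,\frac{a_R(x)}{m(a_u)}\,\frac{m_{r_x}(b_R)}{m_{r_x}(b_u)}.$$

Here $\mu(x,R):=0$ if $m_{r_x}(b_u)=0$. By (1), $\mu_y$ has mass one and $\mu$ has mass at most one. The measure $\mu_y$ is the law of the continuation from $u$ when Bob's type is $y$. The measure $\mu$ does not depend on Bob's table.

Let $D_u(y)$ be the set of pairs $(x,R)$, with $R\succeq u$, such that

- **(a)** $m(a_R)\ge\sigma$ and $m(\rho_R\mathbf 1\{\rho_R\ge K\rho_u\})\ge\eta$;
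- **(b)** $\mu_y(x,R)\le8K\Lambda\,\mu(x,R)$;
- **(c)** $y\in\mathcal Y(x,R)$.

Put $q_u(y):=\mu_y(D_u(y))$. If $m(a_u)b_u(y)=0$, put $q_u(y):=0$.

**Lemma 4.** *For every internal node $u$, we have $\nu(y:q_u(y)>q)\le2^{-n}$.*

**Proof of Lemma 4.** Fix $y$ with $q_u(y)>q$. Draw $2n$ independent pairs $(x_i,R_i)$ from $\mu_y$ conditioned on $D_u(y)$, and write $g_i:=\rho_{R_i}$. By (a), $g_i\le1/\sigma$.

Under $\mu_y$, the leaf $R$ has probability $m(a_R)b_R(y)/(m(a_u)b_u(y))$. By (1), the mean of $\rho_R(z)$ under $\mu_y$ is thus at most $\rho_u(z)$, for every type $z$. After conditioning on $D_u(y)$,

$$\mathbb E\,g_l(z)\le\rho_u(z)/q.$$

Fix $i$ and condition on $R_i$. If $g_i(z)>0$ and $g_i(z)\ge K\rho_u(z)$, then Markov's inequality gives

$$\Pr\Big(g_i(z)<2\sum_{l\ne i}g_l(z)\Big)\le\frac{4n}{qK}\le\frac18.$$

By (a), these types $z$ have total mass at least $\eta$ under the measure $g_i(z)m(z)$. Call the index $i$ *good* if

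$$m\Big(g_i\,\mathbf 1\Big\{g_i\ge2\sum_{l\ne i}g_l\Big\}\Big)\ge\eta/2.$$

The expected fraction of the mass that is lost is at most $1/8$. So each index is good with probability at least $3/4$. The expected number of other indices is then at most $n/2$, and with probability at least $1/2$ there are at least $n$ good indices.

Any $n$ good indices give a separated tuple, because dropping the other functions only enlarges the sets in Definition 4. There are $\binom{2n}n\le4^n/2$ sets of $n$ indices. Hence $n$ independent draws give a separated tuple with probability at least $4^{-n}$.

Let $\mathcal S$ be the set of $n$-tuples of pairs for which $\rho_{R_1},\dots,\rho_{R_n}$ are defined and separated. This set does not depend on $y$. Using (b) and (c),

$$(q/4)^n\le\mu_y^{\otimes n}\big(\mathcal S\cap D_u(y)^n\big)\le(8K\Lambda)^n\,\mu^{\otimes n}\Big(\mathcal S\cap\Big\{y\in\bigcap_{i=1}^n\mathcal Y(x_i,R_i)\Big\}\Big).$$

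Multiply by $\nu(y)$ and sum over all $y$ with $q_u(y)>q$. For each fixed tuple in $\mathcal S$, Lemma 3 gives $\nu\big(\bigcap_i\mathcal Y(x_i,R_i)\big)\le p^n$. Consequently,

$$\nu(q_u>q)\le(32K\Lambda p/q)^n\le(2^{12}C^4p/\eta^3)^n\le2^{-n},$$

where the last step is (3). $\blacksquare$

**Proof of Proposition 1.** We first discard four exceptional events.

*(i) $A_0<1/2$ or $B_0<1/2$.* Since $A_0=P(\omega=0\mid x,R)$,

$$(1-\eta)\,Q(A_0<1/2)=P(\omega=0,\ A_0<1/2)\le P(\omega\ne0)=\eta.$$

The same holds for $B_0$, so this event has $Q$-probability at most $4\eta$.

*(ii) $r_x<r_y$ and $\kappa(R,r_y)<\eta$.* By the definition of $\kappa$, this event has probability at most $\eta$.

*(iii) Bob's likelihood ratio falls by a factor greater than $\Lambda$.* Fix $(x,y)$ and put $S_u:=m_{r_x}(b_u)/b_u(y)$. Along the conversation, $S_u$ is a nonnegative supermartingale. It is unchanged at Alice's nodes. At one of Bob's nodes $u$, the child $u'$ has probability $b_{u'}(y)/b_u(y)$, and the numbers $m_{r_x}(b_{u'})$ sum to $m_{r_x}(b_u)$. Apply Ville's inequality at each of the $C$ starting times. The probability that $S_u>\Lambda S_v$ for some $v\preceq u\preceq R$ is at most $C/\Lambda=\eta$.

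*(iv) $r_x<r_y$ and Alice's critical node is unusually late.* Given $r_x<r_y=r$ and $R$, the type $x$ has law $\rho_R(x)m_r(x)$. Regard her critical node as a random variable under this law, with a missing node placed before the root. Discard the run if the probability of a critical node at least as late as the realized one is less than $\eta$. The discarded values form an upper tail, so this event has probability at most $\eta$.

These events have total probability at most $7\eta$. Now condition on $r_x<r_y=r$, so that $x\sim m$ and $y\sim\nu$ are independent. Consider a run in the event of the proposition that has not been discarded. By Lemma 2, $y\in\mathcal Y(x,R)$. There are two cases.

*Case 1: Bob has no critical node.* Observation 1 gives $b_R(y)\le8K\,m_{r_x}(b_R)$. When $m(a_R)\ge\sigma$, the single function $\rho_R$ is separated, so Lemma 3 gives $\nu(\mathcal Y(x,R))\le p$. The conditional probability of this case is therefore at most

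$$8K\sum_xm(x)\sum_{R:\,m(a_R)\ge\sigma}a_R(x)\,m_{r_x}(b_R)\,\nu(\mathcal Y(x,R))\le8Kp\le\eta,$$

by (1) and (3).

*Case 2: Alice's critical node $u$ comes after Bob's.* We check that $(x,R)\in D_u(y)$. Condition (c) was shown above.

Regularity gives $m(a_R)\ge\sigma$. Since (iv) was discarded, the types whose critical node is $u$ or later have mass at least $\eta$ under $\rho_R(z)m(z)$. By Observation 1, they all satisfy $\rho_R\ge K\rho_u$. This is (a).

Observation 1 also gives a node $v\preceq u$ with $\rho'_R(y)\le8K\rho'_v(y)$. Since (iii) was discarded, $\rho'_v(y)\le\Lambda\rho'_u(y)$. Thus

$$\frac{b_R(y)}{b_u(y)}\le8K\Lambda\,\frac{m_{r_x}(b_R)}{m_{r_x}(b_u)},$$

which implies (b).

The conditional probability of Case 2 is consequently at most

$$\sum_u\sum_y\nu(y)\,m(a_u)\,b_u(y)\,q_u(y),$$

where $u$ ranges over the internal nodes. For each $y$, the sum $\sum_um(a_u)b_u(y)$ is the expected number of bits sent, so it is at most $C$. The terms with $q_u(y)\le q$ therefore contribute at most $Cq=\eta$. There are fewer than $2^C$ internal nodes, so by Lemma 4 and (2) the other terms contribute at most $2^C2^{-n}\le\eta$.

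The two cases contribute at most $3\eta$ for each $r$. Averaging over $r$ and adding the discarded events gives $10\eta$. Exchanging the agents and negating the outcome preserves the prior, which proves the second statement. $\blacksquare$

### B.3 Proofs from Section 3

**Proof of Theorem 1.** Condition on the public randomness and cut the tree at depth $C$. Cutting changes neither the probabilities nor the posteriors of transcripts that end within $C$ bits. It therefore suffices to prove $P(\mathrm{TV}(A,B)\le\varepsilon)\le\gamma$ for protocols of depth at most $C$ without public randomness.

Obtain $\tilde A$ and $\tilde B$ by rounding each coordinate of $A$ and $B$ down to a multiple of $\varepsilon/(4d+2)$. Each rounding has $\ell_1$ error at most $\varepsilon/2$, so

$$\mathrm{TV}(A,B)\le\varepsilon\ \Longrightarrow\ \|\tilde A-\tilde B\|_1\le3\varepsilon\ \Longrightarrow\ \|A-B\|_1\le4\varepsilon.$$

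Give each pair $(x,R)$ a label that records:

- the vector $\tilde A$;
- whether $a_R(x)\ge\sigma$, and whether $m_{r_x}(b_R)\ge\sigma$;
- if both inequalities hold, the integers $\ell(a_u(x))$ and $\ell(m_{r_x}(b_u))$ for all $u\preceq R$.

Label $(y,R)$ symmetrically. The recorded integers lie between $0$ and $\log_2(1/\sigma)$. The number of labels is thus bounded by some $\Gamma$ that depends only on $\gamma$, $d$ and $\varepsilon$.

Choose $N$ so large that the bound in Lemma 1 is at most $\eta$. This fixes the prior independently of the protocol. Every event $E$ determined by $R$ and the labels then satisfies

$$Q(E)\le2\min\{Q(E,\ r_x<r_y),\ Q(E,\ r_x>r_y)\}+\eta.\tag{6}$$

We next bound the probability of an irregular run. There are at most $2^C$ leaves, so $Q(a_R(x)<\sigma)\le2^C\sigma=\eta$. Also,

$$Q\big(m_{r_y}(a_R)<\sigma,\ r_x<r_y\big)=\sum_rw(r)\sum_{R:\,m_r(a_R)<\sigma}m_r(a_R)\,\nu_r(b_R)\le\eta/2.$$

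By (6), $Q(m_{r_y}(a_R)<\sigma)\le2\eta$. The same two bounds hold with the agents exchanged. Irregular runs therefore have probability at most $6\eta$.

Let $E_A$ be the event that the run is regular, Alice speaks last, and $\|\tilde A-\tilde B\|_1\le3\varepsilon$. Define $E_B$ likewise for Bob. In a regular run the labels determine all scores, so (6) applies to both events. Together with Proposition 1, it gives $Q(E_A)\le21\eta$ and $Q(E_B)\le21\eta$. By Observation 1,

$$Q(\mathrm{TV}(A,B)\le\varepsilon)\le6\eta+Q(E_A)+Q(E_B)\le48\eta.$$

Finally, $Q$ is the law of the run under $P$ given $\omega=0$, and $P(\omega\ne0)=\eta$. Hence $P(\mathrm{TV}(A,B)\le\varepsilon)\le49\eta<\gamma$. $\blacksquare$

**Proof of Corollary 1.** Apply Theorem 1 with $\gamma:=(1-\delta)/2$. A protocol that reaches $(\varepsilon,\delta)$-agreement must send more than $(c/\varepsilon)^{d/(d+4)}$ bits with probability at least $\gamma$.

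For part 1, take $d:=\lfloor(k-1)/2\rfloor$, and add an outcome of probability zero if $k$ is even. Then $d/(d+4)\ge1-8/(k+6)$.

For part 2, any $d\ge\log_2(1/\varepsilon)$ satisfies $c/\varepsilon\le2^d$. Hence

$$(c/\varepsilon)^{d/(d+4)}\ge(c/\varepsilon)\,2^{-4d/(d+4)}\ge c/(16\varepsilon).\tag{7}$$

Taking $d:=\lceil\log_2(1/\varepsilon)\rceil$ proves the claim. $\blacksquare$

### B.4 Proofs from Section 6

**Proof of Corollary 2.** For part 1, take $d=1$ and use the variable $\omega$. If the two means and the two variances are within $\varepsilon$, then the second moments are within $3\varepsilon$. Any law on $\{-1,0,1\}$ satisfies

$$\Pr(\omega=\pm1)=(\mathbb E\omega^2\pm\mathbb E\omega)/2,\qquad\Pr(\omega=0)=1-\mathbb E\omega^2.$$

Thus $\mathrm{TV}(A,B)\le4\varepsilon$. Apply Theorem 1 with tolerance $4\varepsilon$, as in the proof of Corollary 1.

For part 2, take $d:=\lceil\log_2(1/\varepsilon)\rceil$ and use the variable $(\omega+d)/(2d)$. Its values are at least $1/(2d)$ apart. Wasserstein-1 distance at most $\varepsilon$ therefore implies total variation at most $2d\varepsilon$. Apply Theorem 1 and (7) with tolerance $2d\varepsilon$. $\blacksquare$

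**Proof of Observation 2.** Let $F:=P(\omega=\cdot\mid x,y)$. The mediator announces the vector $V$ obtained by rounding each coordinate of $F$ down to a multiple of $\varepsilon/k$. Then $\|F-V\|_1\le\varepsilon$. The posteriors are $\mathbb E[F\mid x,V]$ and $\mathbb E[F\mid y,V]$, so each is within $\ell_1$ distance $\varepsilon$ of $V$. $\blacksquare$
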